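\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\lar}{\longrightarrow}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}

\begin{document}

\title[Normalization by one colon]
{\Large\bf Normalization of equigenerated ideals by one colon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Mathematics Subject Classification}.
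Primary 13A30; Secondary 13B22, 13C40, 13D02.}

\begin{abstract}
Polini, Ulrich, Vasconcelos and Villarreal showed that, for a class of ideals generated by forms of one degree, the normalization of the Rees algebra is obtained by taking one colon. We give an elementary proof of their theorem in its full generality. The two inclusions follow from a count of degrees and the determinant trick. The facts about residual intersections that the count requires are proved directly with mapping cones, so only textbook results are assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\ldots,x_d]$ be a positively graded polynomial ring over an infinite field, and let $I$ be an ideal of height $g$ generated by forms of degree $\delta$. The normalization of the Rees algebra $A=R[It]$ is
\[
\overline A=\sum_{n\geq 0}\overline{I^n}\,t^n .
\]
Polini, Ulrich, Vasconcelos and Villarreal \cite[Theorem 4.1]{PUVV} found conditions under which it has a closed expression. If $J$ is a homogeneous minimal reduction of $I$, their formula reads
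\[
\overline A=R[Jt]:_{R[t]}\fb,\qquad
\fb=R_{>a},\qquad a=(g-1)\delta-\sum_{i=1}^d\deg x_i .
\]

Their proof quotes three results from \cite{U}: that $J$ is of linear type, that $R[Jt]$ is Cohen--Macaulay, and a formula for the canonical module of a residual intersection. Serre's condition $S_2$ then reduces the problem to one prime of $R[Jt]$. The local ring at that prime is identified with a localization of a one-dimensional residual intersection over $k(T_1,\ldots,T_d)$, whose normalization and conductor are computed.

We keep from \cite{PUVV} the idea that $a$ is the $a$-invariant of a one-dimensional residual intersection $B$, but we examine one form $u$ at a time and let $B$ depend on $u$. The argument has three steps:
\begin{itemize}
\item[(i)] The ideal $J^n$ agrees with its saturation in degrees above $n\delta+a$. Hence $u\in\overline{I^n}$ implies $u\fb\subset J^n$.
\item[(ii)] If $0\neq u\fb\subset J^n$, then $\deg u\geq n\delta$. Otherwise the first local cohomology of $B$ would vanish in degree $a$.
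\item[(iii)] If $u\fb\subset J^n$ and $\deg u\geq n\delta$, then $u\fb\subset J^n\fb$, so $u$ is integral over $J^n$.
\end{itemize}
The Cohen--Macaulay property of $R[Jt]$, the condition $S_2$, the extension of the ground field, and the normalization and conductor of $B$ all drop out.

\smallskip

Section~\ref{residual} prepares steps (i) and (ii). Its statements are known, or follow readily, from the theories of residual intersections (\cite{AN}, \cite{U}, \cite{JU}) and of $d$-sequences (\cite{H1}, \cite{H2}, \cite{V}). We prove them from scratch by short inductions, so that no result of either theory is assumed. Section~\ref{colon} states the theorem and carries out the three steps. The background used, chiefly the Auslander--Buchsbaum formula, graded local duality and the first properties of integral closure, is in \cite{BH} and \cite{SH}.

\section{Residual intersections and powers of ideals}\label{residual}

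The aim of this section is to filter the powers of an ideal generated by $d$ general forms of $I$ by cyclic modules of known projective dimension.

We keep the notation $R,I,g,\delta,a$, assume $I\neq0$, and put $\m=(x_1,\ldots,x_d)$ and $\sigma=\sum\deg x_i$. The minimal number of generators is denoted by $\nu$. Throughout the section $I$ satisfies $G_d$, that is,
\[
\nu(I_\p)\leq\hgt\p\quad\text{for all }\p\in V(I)\text{ with }\hgt\p\leq d-1,
\]
and $\dep R/I^n\geq\dim R/I-n+1$ for $1\leq n\leq d-g$. By the Auslander--Buchsbaum formula, the depth condition says
\begin{equation}\label{pd}
\pd I^n\leq g+n-2\qquad(1\leq n\leq d-g).
\end{equation}

A finite $R$-module $M$ has {\em no $I$-torsion} if none of its associated primes contains $I$. This property passes to submodules and extensions. We use two further facts.
\begin{itemize}
\item[(T1)] If $M$ has no $I$-torsion, a map $M\to N$ that is injective locally off $V(I)$ is injective.
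\item[(T2)] If $M$ embeds in a finite module of projective dimension at most $s$, and $M_\p=0$ for all $\p\in V(I)$ of height at most $s$, then $M$ has no $I$-torsion.
\end{itemize}
In (T1) the kernel has no associated prime. In (T2) the associated primes of $M$ have height at most $s$, again by Auslander--Buchsbaum.

\subsection*{General forms}

The first lemma is the usual general position argument (compare \cite{AN} and \cite[Section 1]{U}), with one additional form taken into account.

\begin{Lemma}\label{general}
Let $L\subset I$ be an ideal generated by forms of degree $\delta$, with $L_\p=I_\p$ for all primes $\p\neq\m$, and let $u\in R$ be a nonzero form. There are $f_1,\ldots,f_d\in L_\delta$ such that the ideals $\fa_i=(f_1,\ldots,f_i)$, $0\leq i\leq d$, have the following properties.
\begin{itemize}
\item[{\rm (a)}] A prime containing $\fa_i$ but not $I$ has height at least $i$, and at least $i+1$ if it also contains $u$.
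\item[{\rm (b)}] $(\fa_i)_\p=I_\p$ whenever $\p\in V(I)$ and $\hgt\p\leq i\leq d-1$.
\item[{\rm (c)}] $\fa_i=L$ if $i\geq\nu(L)$.
\end{itemize}
\end{Lemma}

\demo For $r\geq1$ consider the closed set
\[
Z_{i,r}=\{\p\in V(I)\mid \nu((I/\fa_i)_\p)\geq r\}.
\]
We arrange inductively that (a) holds and that the primes of $Z_{i,r}$ have height at least $\min\{d,i+r\}$; the case $r=1$ gives (b). For $i=0$ these conditions follow from $u\neq0$ and $G_d$. Choose $f_{i+1}\in L_\delta$ outside
\begin{itemize}
\item the minimal primes of $\fa_i$ and of $(\fa_i,u)$ that do not contain $I$;
\item $(\fa_i+\p I)_\p$, for each minimal element $\p\neq\m$ of each $Z_{i,r}$;
\item $\fa_i$, unless $\fa_i=L$.
\end{itemize}
This excludes finitely many proper subspaces of $L_\delta$, and $k$ is infinite. The first and third requirements give (a) and (c). By the second, a prime $\p\neq\m$ of $Z_{i+1,r}$ either is a nonminimal element of $Z_{i,r}$ or belongs to $Z_{i,r+1}$. In both cases $\hgt\p\geq\min\{d,i+r+1\}$. \QED

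Fix such a sequence, taking $u=1$ if no form is specified, and set
\[
\fa=\fa_d,\qquad C_i=R/(\fa_i:I^\infty),\qquad B=C_{d-1}.
\]
The ring $C_i$, which may be zero, has no $I$-torsion and agrees with $R/\fa_i$ off $V(I)$. Since $R$ is Cohen--Macaulay, (a) shows that $f_1,\ldots,f_g$ is a regular sequence and that $f_{i+1}$ is a nonzerodivisor on $R/\fa_i$ locally off $V(I)$. By (T1) it is a nonzerodivisor on $C_i$. Finally, $\m$ is the only homogeneous prime of height $d$, so (a) and (b) give
\begin{equation}\label{support}
\fa_\p=I_\p\ \text{ for all }\p\neq\m,\qquad V(\fa_{d-1},u)\subset V(I).
\end{equation}

\subsection*{Free resolutions}

The next statement is a graded case of Ulrich's theorem \cite[2.9]{U}, and the sequences (\ref{seqM}) in its proof come from \cite[2.7]{U}; see also \cite[Section 3]{EU}. We dualize a mapping cone, as in linkage \cite{PS}. This amounts to recognizing the canonical module as a faithful Cohen--Macaulay module of type one, a device also used in \cite{HN}.

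\begin{Proposition}\label{resolution}
One has $\pd C_i\leq i$ for $0\leq i\leq d-1$. Moreover, $B$ has a homogeneous free resolution of length $d-1$ whose last module is a sum of copies of $R(-(g-1)\delta)$.
\end{Proposition}

\demo Resolutions are homogeneous but need not be minimal. Put $M_{i,0}=R/\fa_i$, and $M_{i,n}=I^n/\fa_iI^{n-1}$ for $n\geq1$. All these modules agree with $R/\fa_i$ off $V(I)$. For $n\geq1$ the sequence
\begin{equation}\label{seqM}
0\to M_{i,n-1}(-\delta)\xrightarrow{\ f_{i+1}\ }M_{i,n}\lar M_{i+1,n}\to0
\end{equation}
is right exact, and by (T1) it is exact if $M_{i,n-1}$ has no $I$-torsion. We prove the following by induction on $n$, where $0\leq n\leq d-g$ and $s=g+n-1$:
\begin{itemize}
\item[($\alpha$)] $\pd M_{i,n}<s$ for $i<s$;
\item[($\beta$)] $M_{s,n}$ has a free resolution $F_\bullet$ of length $s$ in which $F_s=R(-s\delta)$ and $F_0$ is a sum of copies of $R(-n\delta)$;
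\item[($\gamma$)] $M_{i,n}$ has no $I$-torsion for $i\leq s$.
\end{itemize}

For $n=0$ use Koszul complexes and (T2). Let $n\geq1$. By induction (\ref{seqM}) is exact for $i\leq s-1$. Start with the minimal resolution of $M_{0,n}=I^n$, which has length at most $s-1$ by (\ref{pd}), and take the mapping cones along (\ref{seqM}) for $i=0,\ldots,s-1$. None of them changes $F_0$. Those with $i<s-1$ keep the length at most $s-1$, because $\pd M_{i,n-1}<s-1$. The last one places $R(-s\delta)$ in position $s$. This proves ($\alpha$) and ($\beta$). By (T2) and Lemma~\ref{general}(b), $M_{s,n}$ has no $I$-torsion. Descending induction on $i$ in (\ref{seqM}) now gives ($\gamma$).

Set $W=M_{s,n}$. By Lemma~\ref{general}(a),(b), the primes in its support have height at least $s$, so $\Ext^j_R(W,R)=0$ for $j<s$. Hence the dual complex $F_\bullet^*(-s\delta)$ resolves a module $E$, which is a quotient of $F_s^*(-s\delta)=R$. Up to a shift, each of $E$ and $W$ is $\Ext_R^s(-,R)$ of the other, so they have the same annihilator. By ($\gamma$), an element annihilates $W$ exactly when it does so locally off $V(I)$, that is, when it lies in $\fa_s:I^\infty$. Thus $E=C_s$, and its resolution ends with $F_0^*(-s\delta)$, a sum of copies of $R(-(g-1)\delta)$.

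This covers the indices $g-1\leq s\leq d-1$. For $i<g-1$ the ring $C_i=R/\fa_i$ is resolved by the Koszul complex. \QED

\subsection*{Filtrations of powers}

The same pattern of exact sequences applies to symmetric powers. It recovers, in our setting, the linear type theorem of Huneke \cite{H1} and Valla \cite{V} together with a filtration of the kind introduced in \cite{H2}.

\begin{Proposition}\label{filtration}
The ideal $\fa$ is of linear type. Each power $\fa^n$ has a finite filtration by graded submodules with factors of the form $C_i(-n\delta)$, $0\leq i\leq d-1$.
\end{Proposition}

\demo We first show that $I/\fa_i\to C_i$ is injective for $i\leq d-1$ (compare \cite[1.7]{U}). This is clear for $i=0$. If it holds for $i-1$, then
\[
I/\fa_i\cong IC_{i-1}/f_iC_{i-1}\subset C_{i-1}/f_iC_{i-1}.
\]
The last module has projective dimension at most $i$ by Proposition~\ref{resolution}. So $I/\fa_i$ has no $I$-torsion by (T2) and Lemma~\ref{general}(b), and (T1) applies.

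In particular $\fa/\fa_i$ is an ideal of $C_i$. Put $N_{i,n}=\Sym^n_{C_i}(\fa/\fa_i)$ for $i\leq d-1$, and $N_{d,n}=0$. Then $N_{i,0}=C_i$, while $N_{i,n}=\Sym^n_R(\fa/\fa_i)$ for $n\geq1$. Multiplication by $f_{i+1}\in N_{i,1}$ gives right exact sequences
\begin{equation}\label{seqN}
0\to N_{i,n-1}(-\delta)\lar N_{i,n}\lar N_{i+1,n}\to0
\qquad(n\geq1,\ i\leq d-1).
\end{equation}
Off $V(I)=V(\fa)$ the first map is multiplication by $f_{i+1}$ on $R/\fa_i$. Hence if the two outer modules have no $I$-torsion, then (\ref{seqN}) is exact by (T1), and the middle module has no $I$-torsion either. By induction on $n$ and descending induction on $i$, this is so for all $i$ and $n$.

By (T1) the surjection $N_{0,n}=\Sym^n_R(\fa)\to\fa^n$ is an isomorphism. The sequences (\ref{seqN}) provide the filtration. \QED

\begin{Corollary}\label{degrees}
With the notation above, the following hold.
\begin{itemize}
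\item[{\rm (a)}] If $B\neq0$, then $\dim B=1$ and $a$ is the largest degree in which $H^1_\m(B)$ is nonzero.
\item[{\rm (b)}] The ideals $\fa^n$ and $\fa^n:\m^\infty$ agree in degrees greater than $n\delta+a$. If $B=0$, they are equal.
\end{itemize}
\end{Corollary}

\demo (a) The minimal primes of $B$ are homogeneous and contain $\fa_{d-1}$ but not $I$, so they have height $d-1$. Thus $\dim B=1$ and $H^1_\m(B)\neq0$. By local duality, the graded dual of $H^1_\m(B)$ is $\Ext^{d-1}_R(B,R(-\sigma))$. Proposition~\ref{resolution} shows that this module is generated in degree $\sigma-(g-1)\delta=-a$.

(b) For $i\leq d-2$ we have $H^1_\m(C_i)=0$, since $\pd C_i\leq d-2$. By (a) and Proposition~\ref{filtration}, $H^1_\m(\fa^n)$ vanishes in degrees greater than $n\delta+a$, and in all degrees if $B=0$. This module contains $H^0_\m(R/\fa^n)=(\fa^n:\m^\infty)/\fa^n$. \QED

\section{The colon formula}\label{colon}

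We can now prove \cite[Theorem 4.1]{PUVV}. Its inequality $\delta\leq\frac{\sigma-1}{g-1}$ is written without the denominator, so that it makes sense for $g=1$.

We need two elementary facts about reductions. First, a homogeneous minimal reduction $J$ of $I$ is generated by at most $d$ forms of degree $\delta$. Indeed, the lowest degree part of $JI^r=I^{r+1}$ shows that $J_\delta$ generates a reduction, and Noether normalization applies to $k[J_\delta]$, whose dimension is at most $d$. Second, an ideal of linear type in a local ring has no proper reduction. Its special fiber ring is a polynomial ring, and linear forms that generate an ideal of finite colength there must span all linear forms.

\begin{Theorem}[Polini--Ulrich--Vasconcelos--Villarreal]\label{main}
Let $R=k[x_1,\ldots,x_d]$ be a positively graded polynomial ring over an infinite field, with $\sigma=\sum\deg x_i$. Let $I$ be an ideal of height $g$, generated by forms of degree $\delta$, which satisfies $G_d$, is normal locally on the punctured spectrum, and has
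\[
\dep R/I^j\geq\dim R/I-j+1\qquad(1\leq j\leq d-g).
\]
Then, for every homogeneous minimal reduction $J$ of $I$,
\[
\overline{R[It]}=R[Jt]:_{R[t]}R_{\geq g\delta-\delta-\sigma+1},
\]
and so $\overline I=J:_RR_{\geq g\delta-\delta-\sigma+1}$. The ideal $I$ is normal and of linear type exactly when $(g-1)\delta\leq\sigma-1$ or $\nu(I)\leq d-1$.
\end{Theorem}

\demo The case $I=0$ is trivial, so let $I\neq0$. Apply Section~\ref{residual} first with $L=I$. By (\ref{support}) and Proposition~\ref{filtration}, $I_\p$ is of linear type for every $\p\neq\m$, and therefore $J_\p=I_\p$. Hence Section~\ref{residual} applies with $L=J$ as well, and then $\fa=J$ by Lemma~\ref{general}(c).

With $\fb=R_{>a}$, the formula asserts that $\overline{I^n}=J^n:\fb$ for all $n\geq0$. Both ideals are homogeneous, so it suffices to test a nonzero form $u$. Choose $f_1,\ldots,f_d$ as in Lemma~\ref{general}, for $L=J$ and for this $u$.

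\smallskip

Suppose that $u\in\overline{I^n}$. An equation of integral dependence shows that $\deg u\geq n\delta$. On the punctured spectrum $I$ is normal and agrees with $J$, so $u\in J^n:\m^\infty$. Thus $u\fb$ lies in $J^n:\m^\infty$ in degrees greater than $n\delta+a$, and Corollary~\ref{degrees}(b) gives $u\fb\subset J^n$.

\smallskip

Conversely, suppose that $u\fb\subset J^n$. If $B=0$, then $u\in J^n:\m^\infty=J^n$. If $B\neq0$, then $f=f_d$ is a nonzerodivisor on the one-dimensional graded ring $B$. Put $Q=B[f^{-1}]$, so that $Q/B=H^1_\m(B)$. By Corollary~\ref{degrees}(a),
\[
Q_a\neq B_a,\qquad Q_j=B_j\quad\text{for }j>a.
\]
By (\ref{support}), $u$ is a unit in $Q$. So $v=u/f^n$ is a homogeneous unit of degree $e=\deg u-n\delta$, and $vB_{>a}\subset B$ because $J^nB=f^nB$. If $e$ were negative, we would obtain the contradiction
\[
Q_a=vQ_{a-e}=vB_{a-e}\subset B_a .
\]
Hence $\deg u\geq n\delta$. As $J^n$ is generated in degree $n\delta$, it follows that
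\[
u\fb\subset (J^n)_{>n\delta+a}=J^n\fb .
\]
Since $\fb$ is a nonzero ideal of a domain, the determinant trick shows that $u\in\overline{J^n}=\overline{I^n}$. This proves the formula.

\smallskip

We turn to the last assertion, in which the first inequality means $a<0$. If $a<0$, then $\fb=R$ and $\overline{I^n}=J^n$ for all $n$. So $I=J$ is normal, and it is of linear type by Proposition~\ref{filtration}. If $\nu(I)\leq d-1$, take $L=I$. Then $I=\fa_{d-1}=\fa$ and $B=0$. Hence $I$ is of linear type and $\overline{I^n}\subset I^n:\m^\infty=I^n$.

Finally, let $I$ be normal and of linear type, and assume $a\geq0$. Then $\fb\subset\m$ and $I=J$, so $I^n:\m\subset I^n:\fb=I^n$ for all $n$. Thus the $d$-dimensional ring $G=\gr_I(R)$ has no $\m$-torsion. As in Burch's inequality \cite{B}, it follows that $\dim G/\m G\leq d-1$. Since $G/\m G$ is a polynomial ring in $\nu(I)$ variables, $\nu(I)\leq d-1$. \QED

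\begin{Remark}\label{nonnormal}{\rm
In the proof of the formula, normality on the punctured spectrum served only to place $\overline{I^n}$ inside $J^n:\m^\infty$. Without that assumption the same argument gives
\[
J^n:\fb=(J^n:\m^\infty)_{\geq n\delta}=\overline{I^n}\cap(I^n:\m^\infty).
\]}
\end{Remark}

\begin{Example}{\rm
Let $I=(xy,xz,yz)$ in the standard graded ring $k[x,y,z]$. The ring $R/I$ is reduced of dimension one, so the hypotheses of Theorem~\ref{main} hold, with $a=-1$. Hence $I=J$ is normal and of linear type. The form $xyz$ lies in $I^2:\m$ but not in $I^2$, and its degree is $3=2\delta+a$. So the bound of Corollary~\ref{degrees}(b) is attained.}
\end{Example}

\begin{thebibliography}{99}

\bibitem{AN} M. Artin and M. Nagata, Residual intersections in Cohen--Macaulay rings, J. Math. Kyoto Univ. {\bf 12} (1972), 307--323.

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen--Macaulay Rings}, Cambridge University Press, Cambridge, 1993.

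\bibitem{B} L. Burch, Codimension and analytic spread, Proc. Cambridge Philos. Soc. {\bf 72} (1972), 369--373.

\bibitem{EU} D. Eisenbud and B. Ulrich, Duality and socle generators for residual intersections, J. Reine Angew. Math. {\bf 756} (2019), 183--226; arXiv:1309.2050.

\bibitem{HN} S. H. Hassanzadeh and J. Na\'eliton, Residual intersections and the annihilator of Koszul homologies, Algebra Number Theory {\bf 10} (2016), 737--770; arXiv:1405.4586.

\bibitem{H1} C. Huneke, On the symmetric and Rees algebra of an ideal generated by a $d$-sequence, J. Algebra {\bf 62} (1980), 268--275.

\bibitem{H2} C. Huneke, The theory of $d$-sequences and powers of ideals, Adv. Math. {\bf 46} (1982), 249--279.

\bibitem{JU} M. Johnson and B. Ulrich, Artin--Nagata properties and Cohen--Macaulay associated graded rings, Compositio Math. {\bf 103} (1996), 7--29.

\bibitem{PS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, Invent. Math. {\bf 26} (1974), 271--302.

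\bibitem{PUVV} C. Polini, B. Ulrich, W. V. Vasconcelos and R. H. Villarreal, Indices of normalization of ideals, J. Pure Appl. Algebra {\bf 223} (2019), 3681--3694. The numbering and the proof discussed here are those of arXiv:1006.4560 (2010).

\bibitem{SH} I. Swanson and C. Huneke, {\em Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Series {\bf 336}, Cambridge University Press, Cambridge, 2006.

\bibitem{U} B. Ulrich, Artin--Nagata properties and reductions of ideals, Contemp. Math. {\bf 159} (1994), 373--400.

\bibitem{V} G. Valla, On the symmetric and Rees algebras of an ideal, Manuscripta Math. {\bf 30} (1980), 239--255.

\end{thebibliography}

\end{document}
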